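\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\Arg}{Arg}

\begin{document}

\title{Loose Legendrian Links and Planar Open Books}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{57R17}
\keywords{contact structures, Legendrian links, open book decompositions}

\begin{abstract}
We give a short proof of Onaran's theorem that null-homologous loose
Legendrian knots have support genus zero. The proof applies to all loose
Legendrian links, null-homologous or not. It rests on one explicit local
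modification of an open book, which adds two holes to the page. This
modification moves a closed braid onto a page, corrects the homotopy class of
the supported contact structure, and supplies an overtwisted disk.
\end{abstract}
\maketitle

\section{Introduction}

Since the work of Giroux \cite{Gi}, the genus of a supporting open book has
served as a measure of complexity in contact geometry. Etnyre \cite{E1} proved
that overtwisted contact structures are supported by planar open books, and
Etnyre and Ozbagci \cite{EO} turned the least genus into an invariant. Onaran
\cite{On} studied the analogous invariant $sg(L)$ of a Legendrian knot, for
which $L$ must lie on a page with its contact framing. Her main theorem says
that $sg(L)=0$ when $L$ is loose and null-homologous. The purpose of this note
is to simplify its proof.

As in \cite{On}, the first step is topological. We prove a framed form of her
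theorem that all links lie on planar pages. For knots, see also Calcut
\cite{Ca}.

\begin{theorem}\label{top}
Let $L$ be a framed link in a closed, connected, oriented $3$-manifold $M$.
Then $L$ lies on a page $P$ of a planar open book of $M$ in such a way that the
page framing is the given framing and every component of $P\setminus L$ meets
$\p P$.
\end{theorem}

From it we deduce the main theorem, with no assumption on homology or on the
number of components.

\begin{theorem}\label{loose}
Every loose Legendrian link $L$ in a closed, connected contact $3$-manifold
$(M,\xi)$ has $sg(L)=0$.
\end{theorem}

The proof in \cite{On} presents a link as a pure braided plat and unknots it by
blow-ups, treating five families of pure braid generators in turn. It then
adjusts the contact structure by the Lutz twists and Murasugi sums of
\cite{E1}, realizes all values of $tb$ and $rot$ by stabilizing and
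destabilizing on the page, and appeals to the classification of loose knots
\cite{E3}. Chatterjee \cite{Ch} extended this argument to coarse equivalence
classes of loose links with null-homologous components, taking Onaran's
topological theorem as an input.

We replace all of these steps by one operation, which we call \emph{slitting}.
Think of the pages in a solid torus as the floors of a building. Cut every
floor along a segment, and join one lip of each cut to the opposite lip on the
next floor. The ends of the segment trace out two new binding components, and
the genus does not change. A curve on the new page climbs one floor each time
it crosses the segment, so a strand of a braid can be laid on the page. The
same formula shows how the plane field changes. We use no result of \cite{On},
\cite{E1} or \cite{E3}, and we need no Kirby moves, convex surfaces or
classical invariants.

Several ideas come from earlier work. The plan of correcting the two homotopy
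obstructions and then applying Eliashberg's theorem is that of \cite{E1,On},
and the passage from $S^3$ to $M$ by surgery on a page follows \cite{On}.
Changing a fibration by the argument of a quotient of functions is familiar
from the theory of fibered links \cite{EN}. On plane fields, slitting acts like
a Lutz twist; for other descriptions of Lutz twists see \cite{DGS,OP}.
Measuring an open book by the set where two vector fields are opposite goes
back to Neumann and Rudolph \cite{NR}. Our overtwisted disk is bounded by the
curve of a Stallings twist, as in Yamamoto \cite{Ya}.

Section 2 states the standard results we use. Section 3 defines slitting and
proves Theorem~\ref{top}, and Section 4 proves Theorem~\ref{loose}. Section 5
contains some remarks. For completeness, the Appendix proves a standard lemma
on Legendrian realization.

\section{Background Information}

Throughout, $M$ is closed, connected and oriented, and $S^1=\R/\Z$. Contact
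structures are positive and cooriented. A homotopy or isotopy is \emph{rel $L$}
if it is stationary near $L$.

\subsection{Contact Structures and Legendrian Links}
An \emph{overtwisted disk} is an embedded disk that is tangent to the contact
planes along its boundary. A Legendrian link is \emph{loose} if its complement
contains such a disk. Each component of a Legendrian link has positively
oriented coordinates $(x,y,s)\in S^1\times\R\times\R$ near it, in which the
component is $\{y=s=0\}$ and a contact form is $ds-y\,dx$ \cite[\S2.5]{Ge}. We
use Eliashberg's theorem in its relative form.

\begin{theorem}[\cite{El}; \cite{BEM}, Theorem 1.2, with Gray stability]
\label{eli}
Let $\xi$ and $\eta$ be contact structures on $M$ that agree near a link $L$
and are overtwisted on $M\setminus L$. If they are homotopic rel $L$ as
cooriented plane fields, then they are isotopic rel $L$.
\end{theorem}

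\subsection{Open Book Decompositions}
An \emph{open book} is a link $B\subset M$ with a submersion
$\theta\colon M\setminus B\to S^1$ such that $\theta=\arg(w)/2\pi$ in
positively oriented coordinates $(w,h)\in\C\times S^1$ near each component
$\{w=0\}$ of $B$. Such a map is a fibration. The \emph{binding} $B$ is oriented
by $\p_h$, and the \emph{pages} are the closures of the fibers. The open book
\emph{supports} $\ker\alpha$ if $\alpha$ is positive on $B$ and $d\alpha$ is
positive on the fibers.

A \emph{closed braid} is a link in $M\setminus B$ that is positively transverse
to the pages. A link $L$ in the interior of a page $P$ is \emph{nonisolating}
if every component of $P\setminus L$ meets $\p P$.

A vector field $V$ is \emph{adapted} if it is positively tangent to $B$ and
$d\theta(V)>0$ on $M\setminus B$. Adapted fields have no zeros and form a
convex set. So they exist, by a partition of unity, and any two that agree near
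a link $L$ are homotopic rel $L$.

The next lemma is the Thurston--Winkelnkemper construction \cite{TW} with a
prescribed germ along a link. It is proved in the Appendix.

\begin{lemma}\label{real}
Let $\Lambda$ be a nonisolating link on the page $\{\theta=\frac12\}$. Near
each component, fix positively oriented coordinates $(x,y,s)$ with
$\Lambda=\{y=s=0\}$ and $\theta=\frac12+s$. Then the open book supports a
contact structure defined by a form that equals $ds-y\,dx$ near $\Lambda$ and
has an adapted Reeb field.
\end{lemma}

\subsection{Homotopy Classes of Vector Fields}
Let $V$ and $W$ be nowhere zero vector fields that agree near a link $L$. A
trivialization of $TM$ turns them into maps to $S^2$, and elementary
obstruction theory gives the following facts. Compare \cite[\S4.2]{Ge} and
\cite[\S7]{Mi}.

\begin{enumerate}
\item[(a)] There is a class $d(V,W)\in H^2(M,L)\cong H_1(M\setminus L)$,
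invariant under homotopy rel $L$, with $d(U,W)=d(U,V)+d(V,W)$. If $V=W$ outside
a solid torus in $M\setminus L$, then $d(V,W)$ is the class of the core times
the degree of the map $S^2\to S^2$ formed by $V$ and $W$ on two copies of a
meridian disk.
\item[(b)] If $d(V,W)=0$ and $Q\subset M\setminus L$ is a ball, then $W$ is
homotopic rel $L$ to a field that equals $V$ outside $Q$.
\item[(c)] Nowhere zero fields on a ball $Q$ that equal $V$ on $\p Q$ are
classified, up to homotopy fixed on $\p Q$, by their Hopf invariant in
$\pi_3(S^2)=\Z$. To compute it, take a frame in which $V$ is constant. A
generic field points opposite to $V$ along a link, which is framed by the
derivative of the field. The invariant is the linking number of this link with
its push-off.
\end{enumerate}

\section{Links on Pages of Open Books}

Before proving Theorem~\ref{top}, we define slitting and show what it does to a
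closed braid.

Let $D=\{|z|\le3\}\subset\C$. Fix a smooth function $\chi\colon D\to[0,1]$ that
equals $1$ for $|z|\le2$ and vanishes near $\p D$. Put
\[
\zeta=\frac{z+1}{z-1},\qquad v(z)=\frac{\chi(z)}{2\pi}\Arg\zeta,
\qquad \Arg\zeta\in(-\pi,\pi].
\]
The number $\zeta$ is real and negative exactly on the segment $(-1,1)$, which
we call the \emph{slit}. Off the slit we have $|v|<\frac12$. Crossing the slit
upwards, $v$ jumps from $\frac12$ to $-\frac12$. Thus $v$ defines a smooth map
$D\setminus\{\pm1\}\to S^1$.

\begin{definition}
A \emph{tube} in an open book $(B,\theta)$ is a solid torus
$N=D\times S^1\subset M\setminus B$ with positively oriented coordinates
$(z,t)$ in which $\theta=t$. To \emph{slit along $N$} is to replace
$(B,\theta)$ by
\[
B'=B\cup(\{\pm1\}\times S^1),\qquad
\theta'=\begin{cases} t-v(z)&\text{in }N,\\ \theta&\text{outside }N.\end{cases}
\]
\end{definition}

\begin{lemma}\label{slit}
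The pair $(B',\theta')$ is an open book, and its page is the old page with two
more holes. The new binding is oriented by $\p_t$ at $z=1$ and by $-\p_t$ at
$z=-1$.
\end{lemma}

\begin{proof}
The map $\theta'$ is a submersion because $\p\theta'/\p t=1$ in $N$. It has the
required form in the coordinates $(w,h)=(e^{2\pi it}/\zeta,\,t)$ near $z=1$,
and in the coordinates $(w,h)=(e^{2\pi it}\bar\zeta,\,-t)$ near $z=-1$. The
fiber $\{\theta'=t_0\}$ is obtained from $\{\theta=t_0\}$ by replacing the disk
$D\times\{t_0\}$ with the graph $t=t_0+v(z)$ over $D\setminus\{\pm1\}$.
\end{proof}

\begin{lemma}\label{braid}
Let $L$ be a framed closed braid in an open book. After slitting along disjoint
tubes, one for each strand, $L$ is isotopic as a framed link to a nonisolating
link on a page, with the page framing.
\end{lemma}

\begin{proof}
We describe the construction for one component $K$, with $n$ strands. It is
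carried out for all components at once.

Use the framing to identify a neighborhood of $K$ with $D\times K$, so that the
disks lie in pages and the framing is the real direction. Flow from page to
page by a vector field that preserves $z$ in this neighborhood. With
$\Sigma=\theta^{-1}(0)$, this gives
\[
M\setminus B=\Sigma\times[0,1]\,/\,(p,1)\sim(\varphi(p),0).
\]
Here $K=\{p_1,\dots,p_n\}\times[0,1]$. The point $p_i$ is the center of a copy
$D_i\subset\Sigma$ of $D$, and $\varphi$ maps $D_i$ to $D_{i+1}$ preserving
$z$. Indices are taken modulo $n$.

Choose an annulus in $\Sigma$ containing $D_1,\dots,D_n$ whose core $c$ meets
each $D_i$ in its imaginary axis, running upwards, and whose rotation by $1/n$
of a turn agrees with $\varphi$ on the disks. The annuli of different
components can be taken disjoint. Indeed, start from any disjoint annuli
carrying evenly spaced disks. An isotopy of the connected surface $\Sigma$
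moves these disks, with their coordinates, to the given ones.

Extend the rotations to a compactly supported flow $\rho_t$ on $\Sigma$, with
$\rho_1=\varphi$ on the disks. Change coordinates by
$(p,t)\mapsto(\rho_t(p),t)$. The gluing map becomes $\varphi\rho_1^{-1}$, which
is the identity on each $D_i$. So the sets $D_i\times S^1$ are disjoint tubes.
The knot $K$ becomes a graph over $c$: over the arc $c_i\subset c$ from $p_i$
to $p_{i+1}$, its height $t$ rises linearly from $0$ to $1$. Its framing is the
normal direction of $c$ in $\Sigma$.

Now slit along these tubes. The page $\{\theta'=\frac12\}$ is the graph of
$t=\frac12+v$ over $\Sigma$ minus the ends of the slits, where $v=0$ outside
the disks. Let $K'$ be the part of this page over $c$. The curve $c$ meets the
slits only at the points $p_i$, where it crosses them upwards. So over $c_i$
the height of $K'$ also runs from $0$ to $1$, and it stays in $(0,1)$ in
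between.

Interpolate linearly between the two height functions. The resulting graphs
meet level $0$ only at the points $p_i$, near which the gluing is the identity.
They therefore form an isotopy from $K$ to $K'$. Different components stay
disjoint, because they lie over disjoint curves. The normal direction of $c$
frames all these graphs, and on $K'$ it gives the page framing, since the page
is a graph over $\Sigma$. Finally, the two halves of the slit in $D_1$ lead
from the two sides of $c$ to the new binding without crossing any of the
curves. Hence the link is nonisolating.
\end{proof}

\begin{example}
The figure eight knot is the closure of a $3$-braid. So it lies, with any
framing, on a page of an open book of $S^3$ that is a disk with six holes.
\end{example}

\begin{proof}[Proof of Theorem~\ref{top}]
By the theorem of Lickorish and Wallace \cite{Li,Wa}, $M$ is obtained from
$S^3$ by $\pm1$-surgeries on the components of a link $J$. By general position,
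we may regard $L$ as a framed link in $S^3\setminus J$. Give each component of
$J$ its Seifert framing. By Alexander's theorem \cite{Al}, $L\cup J$ is
isotopic to a closed braid in the open book of $S^3$ with disk pages.
Lemma~\ref{braid} then gives a planar open book of $S^3$ in which $L\cup J$ is
a nonisolating link on a page, with the chosen framings.

Push $J$ to a nearby page. A $\pm1$-surgery on a curve in a page, relative to
the page framing, amounts to cutting along an annulus around the curve in that
page and regluing by a Dehn twist \cite{Li,E2}. So the surgeries on $J$ produce
an open book of $M$, and they leave the page containing $L$ untouched.
\end{proof}

\section{Support Genus of Loose Legendrian Links}

\begin{definition}[\cite{On,Ch}]
For a Legendrian link $L$ in $(M,\xi)$, consider the open books supporting
$\xi$ in which $L$ lies on a page and has page framing equal to its contact
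framing. The least genus of such a page is the \emph{support genus} $sg(L)$.
\end{definition}

We first see how slitting changes an adapted field $V$. By convexity, after a
homotopy through adapted fields supported near the tube $N$, we may assume that
$V=\p_t$ on $N$. Near $z=-1$ use $\zeta$ as a coordinate, and put
$\psi=\arg(\zeta)/2\pi$, so that $\theta'=t-\psi$. Fix a smooth function $g$
that equals $2$ near $0$ and is supported in $[0,\frac14)$. The disk
$\{|\zeta|\le\frac14\}$ lies in $\{|z|<2\}$. Over this disk define
\begin{equation}\label{field}
V'=\p_t-g(|\zeta|)\,(\p_t+\p_\psi),
\end{equation}
and let $V'=V$ elsewhere.

Then $d\theta'(V')=1$ in $N\setminus B'$, and $V'=\pm\p_t$ at $z=\pm1$. By
Lemma~\ref{slit}, $V'$ is adapted to the new open book. It points opposite to
$V$ exactly along the circle $z=-1$. Near that circle $V'=-\p_t-2\p_\psi$, so
the derivative of its component tangent to $D$ is a multiple of the rotation
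through a right angle. In particular, if $N$ has core $T$ and misses a link
$L$, then fact (a) gives
\begin{equation}\label{d2}
d(V,V')=\varepsilon\,[T]\in H_1(M\setminus L),
\end{equation}
where the sign $\varepsilon=\pm1$ is the same for all tubes.

\begin{lemma}\label{homotopy}
Let $L$ be a nonisolating link on a page $P$. Let $R$ be a nowhere zero vector
field on $M$ with $d\theta(R)>0$ near $L$. After slitting along at most four
disjoint tubes in $M\setminus L$, and along at least one, the open book has an
adapted field homotopic to $R$ rel $L$.
\end{lemma}

\begin{proof}
Let $V$ be an adapted field equal to $R$ near $L$.

\emph{Step 1: the first obstruction.} We claim that every class in
$H_1(M\setminus L)$ is represented by a closed braid with one strand that
misses $L$. Represent the class by a loop transverse to $P$. As $L$ is
nonisolating, each intersection point can be slid along $P\setminus L$ and off
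the boundary of $P$. The loop then lies in
$M\setminus P\cong\operatorname{int}P\times(0,1)$. So it is homotopic there to
a loop $\gamma$ in one page, based at a point near $\p P$ where the monodromy
is the identity. The path $(\gamma(\tau),\tau)$, $0\le\tau\le1$, closes up to a
closed braid with one strand. It meets $P$ only near $\p P$, so it misses $L$.
Its class is $[\gamma]$ plus a meridian of $B$, and that meridian bounds a disk
in $M\setminus L$. This proves the claim.

Choose such a braid in the class $\varepsilon\,d(V,R)$, and slit along a thin
tube $N$ around it. By \eqref{d2}, the new adapted field $V_1$ satisfies
$d(V_1,R)=0$.

\emph{Step 2: the Hopf invariant.} Let $Q$ be a small round ball in the
coordinates $(w,h)$, centered on $B$ and disjoint from $L\cup N$. By (b), $R$
is homotopic rel $L$ to a field that equals $V_1$ outside $Q$. By (c), it
suffices to realize every Hopf invariant by slitting inside $Q$.

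Let $T$ be a closed braid in $Q$. Along $T$, both the normal bundle of $T$ and
the bundle $TQ/V_1$ are identified with the tangent planes of the pages. So a
nowhere zero section $e$ of $TQ/V_1$ frames $T$. Let $sl(T)$ be the linking
number of $T$ with its push-off along $e$. This number is invariant under
isotopy through closed braids in $Q$, and by convexity it can be computed with
any adapted field on $Q$. For the field $\p_h+\p_\theta$ we may take
$e=\p/\p(\operatorname{Re}w)$. Along a round meridian of $B$, this section
makes one negative turn relative to the radial direction, so the meridian has
$sl=-1$. The pages meet $Q$ in half disks, so the same holds for every closed
braid in $Q$ with one strand.

Now let $T\subset Q$ be the closure of the pure braid $\sigma_1^{2m}$ on $k$
strands, where $m\in\Z$ and $k=2$ or $3$. Its pairwise linking numbers add up
to $m$, so
\[
sl(T)=2m-k,
\]
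a case of Bennequin's formula \cite{Be}. Slit along thin tubes around the $k$
components. The field given by \eqref{field} points opposite to $V_1$ exactly
along a parallel copy of $T$. Its derivative there is a multiple of a rotation
through a right angle, so the framing in (c) is homotopic to $e$. Hence its
Hopf invariant is $2m-k$, up to a fixed sign. This takes every integer value.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{loose}]
Choose a contact form for $\xi$ that equals $ds-y\,dx$ near $L$. Its Reeb field
$R$ equals $\p_s$ near $L$. Apply Theorem~\ref{top} to $L$ with its contact
framing. By the uniqueness of framed tubular neighborhoods, we may isotope the
resulting planar open book so that $\theta=\frac12+s$ near $L$.

Slit this open book as in Lemma~\ref{homotopy}. It stays planar and is
unchanged near $L$. Let $D\times S^1$ be one of the tubes used, and let
$\Delta=D\times\{\frac12\}$. The disk $\Delta$ misses $L$. Since $v=0$ near
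$\p D$, a collar of its boundary lies in the new page containing $L$. The link
$\Lambda=L\cup\p\Delta$ is nonisolating in this page, because $L$ was
nonisolating and $\p\Delta$ encloses just two new holes.

Apply Lemma~\ref{real} to $\Lambda$, using the given coordinates near $L$. We
obtain a supported contact structure $\eta$ that equals $\xi$ near $L$ and is
tangent to the page along $\Lambda$. Thus $\Delta$ is an overtwisted disk for
$\eta$ in $M\setminus L$. The Reeb field of $\eta$ is adapted and equals $R$
near $L$, so by Lemma~\ref{homotopy} and convexity it is homotopic to $R$ rel
$L$. The planes transverse to a given vector form an affine space, so $\eta$
and $\xi$ are homotopic rel $L$ as plane fields.

Since $L$ is loose for $\xi$, Theorem~\ref{eli} gives an isotopy rel $L$ that
carries $\eta$ to $\xi$. It carries our open book to a planar open book
supporting $\xi$. One of its pages contains $L$ and is tangent to $\xi$ along
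$L$, so the page framing is the contact framing.
\end{proof}

\section{Final Remarks and Questions}

\begin{remark}
The proof allows $L$ to be empty. It then gives Etnyre's theorem \cite{E1} that
overtwisted contact structures are supported by planar open books.
\end{remark}

\begin{remark}
Onaran \cite{On} also shows that a link in $S^3$ lies on a planar page of an
open book whose monodromy is a product of positive Dehn twists. That refinement
is not needed for Theorem~\ref{loose}, and we do not reprove it. Slitting
cannot give it, because every slit creates an overtwisted disk.
\end{remark}

\begin{remark}
If the link $L\cup J$ in the proof of Theorem~\ref{top} is the closure of an
$n$-braid, then the page in Theorem~\ref{loose} has at most $(1+2n)+8=2n+9$
boundary components. This bound depends only on the topological pair $(M,L)$,
and not on $\xi$ or on the classical invariants of $L$.
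\end{remark}

\begin{question}
For a knot type in $S^3$, what is the least $b$ such that each of its loose
Legendrian representatives, in each overtwisted contact structure, lies on a
planar supporting page with at most $b$ boundary components?
\end{question}

\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{real}]
Let $P$ be the page containing $\Lambda$. Choose a $1$-form $\lambda_0$ on $P$
that equals $-y\,dx$ near $\Lambda$ and $e^r\,dh$ near $\p P$, where $r$ is an
outward collar coordinate. Let $F$ be a component of $P\setminus\Lambda$. The
form $\lambda_0$ vanishes on $\Lambda$, and $F$ meets $\p P$, so
$\int_F d\lambda_0>0$ by Stokes' theorem. Hence there is a positive area form
$\omega$ on $P$ that equals $d\lambda_0$ near $\Lambda\cup\p P$ and has the
same integral as $d\lambda_0$ over every $F$. Then $\omega-d\lambda_0=d\beta$
for some $\beta$ vanishing near $\Lambda\cup\p P$. Put
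$\lambda=\lambda_0+\beta$, so that $d\lambda=\omega$.

Write $M\setminus B$ as a mapping torus, using a flow generated by $\p_s$ near
$\Lambda$. Given $\lambda$ and a large constant $C$, the
Thurston--Winkelnkemper construction \cite{TW}, \cite[\S4.4]{Ge} produces a
contact form that is positive on $B$, has an adapted Reeb field, and equals
$\lambda+C\,d\theta$ near $P$ outside a small neighborhood of $B$. Its
differential is positive on the fibers, so the open book supports its kernel.

Near $\Lambda$ this form is $C\,ds-y\,dx$. Cut off the vector field $y\,\p_y$
outside a neighborhood of $\Lambda$. Its flow preserves $\theta$, and at time
$\log C$ it is $(x,y,s)\mapsto(x,Cy,s)$ close to $\Lambda$. Pull the form back
by this diffeomorphism and divide by $C$.
\end{proof}

\end{document}
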